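\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Folded hybrid cavities for resonant enhancement of color center emission deep inside bulk diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown theoretically that one patterned film on an unetched, unthinned diamond plate can resonantly enhance the zero phonon line of a nitrogen-vacancy (NV) center located far below the surface. Two annular gratings in the film retroreflect the emission, and total internal reflection at the bare back face closes the cavity. For a plate of thickness $L\gg\lambda$ and absorption coefficient $\alpha\ll1/L$, we prove that no passive structure on one face gives an enhancement above $(0.73\text{--}0.88)/\alpha L$ to leading order, the range reflecting the dipole orientation. An explicit gallium phosphide--air film asymptotically reaches 97\% of this limit at a depth of $L/10$, for all orientations at once. Films with a lower index than diamond give the same scaling. For a 0.5~mm plate with $\alpha=0.1~\text{cm}^{-1}$, the leading-order enhancement exceeds 100 at a depth of $50~\mu$m.
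\end{abstract}

\maketitle

\noindent Entanglement between distant diamond nitrogen-vacancy (NV) centers is heralded by photons from the zero phonon line (ZPL) \cite{bernien}, which carries only $\zeta_\text{ZPL}\sim3\%$ of their emission. A resonant cavity multiplies the ZPL emission rate by a Purcell factor $F_\text{ZPL}$, provided that the NV lies within the cavity field. In most devices this places the NV close to a processed surface, where charge noise broadens its optical transitions \cite{chakravarthi}. Centers created micrometers below the surface can have nearly lifetime limited lines \cite{chen}. It is therefore desirable to find a cavity which reaches deep centers and leaves the crystal intact.

Hybrid cavities, in which the photonic structure is patterned in a film bonded to bulk diamond, avoid the need for diamond membranes. Barclay \emph{et al.}\ measured $F_\text{ZPL}=6.3$ with a gallium phosphide (GaP) ring \cite{barclay}, and Gould \emph{et al.}\ reached 26 with a disk \cite{gould}. GaP photonic crystals on unetched diamond have recently given silicon-vacancy cooperativities above unity \cite{yama}. These devices need a film of higher index than diamond, and couple evanescently to centers about 20~nm deep. For the ring of Ref.\ \cite{barclay} the enhancement falls by a factor of $e$ for roughly every 22~nm of depth. NV enhancements of about 70 in a diamond photonic crystal \cite{faraon} and 30 in an open microcavity \cite{riedel} have been measured, but both require thin membranes. Here we show that a hybrid cavity need not rely on evanescent coupling. We find the largest enhancement available to a deep NV from any structure on one face of a diamond plate, and construct a film which approaches it. The enhancement does not decay with the depth in wavelengths, grows without bound as absorption is reduced, and does not require a high index film.

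The cavity is formed in a laterally infinite plate $-L<z<0$, with air below it and an NV at $\mathbf r_\text{NV}=(0,0,-d)$. The diamond has index $n_\text{d}=2.41$, wavenumber $k=n_\text{d}k_0$, where $k_0=2\pi/\lambda_\text{ZPL}$, and permittivity $n_\text{d}^2(1+i\alpha/k)$. Consider a line through the NV whose angle $\theta$ to the $z$ axis exceeds the critical angle $\theta_c=\arcsin(1/n_\text{d})$. One end meets the top face at radius $\rho=d\tan\theta$. The other is totally reflected at the back face, and meets the top face at $\rho=(2L-d)\tan\theta$. A retroreflector at each of these two points turns the line into a resonator. If all such resonators share one frequency and have antinodes at the NV, the plate acts as a folded concentric cavity. Wide aperture concentric cavities are familiar from atomic physics \cite{heinzen,daul}, and gratings which retroreflect totally internally reflected light were demonstrated in Ref.\ \cite{marciante}. The contributions of this work are their combination in a single planar layer, the limit for this geometry, and a proof from Maxwell's equations that the layer approaches it.

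We represent the NV by a current $\mathbf j=\bm\mu\,\phi(|\mathbf r-\mathbf r_\text{NV}|)$, where $\bm\mu$ is a real unit vector. The weight $\phi$ is a smooth bump of radius $1/k$ with $\int\phi\,\sin(kr)/(kr)\,d^3r=1$. In lossless diamond this source radiates exactly as a point dipole, while in absorbing diamond it avoids the divergent near field absorption of a point source. If $\mathbf E$ is the outgoing solution of $\nabla\times\nabla\times\mathbf E-k_0^2\epsilon\mathbf E=\mathbf j$, then
\begin{equation}\label{eq:F}
F_\text{ZPL}=\frac{6\pi}{k}\Gamma,\qquad \Gamma=\text{Im}\int\mathbf j\cdot\mathbf E\,d^3r .
\end{equation}
The dipole orientation enters the results through
\begin{equation}\label{eq:P}
\begin{split}
P(\theta_m)&=\int_{\sin^2\theta_c}^{\sin^2\theta_m}p(s)\,ds,\\
p(s)&=\mu_z^2s+(1-\mu_z^2)(1-s/2),
\end{split}
\end{equation}
where $p$ is the azimuthal average of $1-(\bm\mu\cdot\hat{\mathbf n})^2$ over directions $\hat{\mathbf n}$ with $\sin^2\theta=s$. The value of $P(\pi/2)$ ranges from 0.485 for a vertical dipole to 0.585 for an in-plane dipole. Throughout, $d/L\in(0,1)$ is held fixed.

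Our first result is that, as $\alpha L\to0$ and $kL\to\infty$,
\begin{equation}\label{eq:upper}
F_\text{ZPL}\le\frac{3P(\pi/2)}{2\alpha L}\,[1+o(1)]
\end{equation}
uniformly over all passive structures in $z>0$.

For the second result, choose a mean film index $n_b>1$ and an angle $\theta_m>\theta_c$ satisfying
\begin{equation}\label{eq:angles}
\sin\theta_m\le n_b/n_\text{d},\qquad d\tan\theta_m\le(2L-d)\tan\theta_c ,
\end{equation}
and fix any $\eta>0$. For all sufficiently large $kL$ there is an axially symmetric film of thickness $O(k^{-1}\ln kL)$, whose real symmetric permittivity tensor $\epsilon'$ is everywhere within $\eta$ of $n_b^2$, with the following property. If the film permittivity is $\epsilon'+i\tau n_\text{d}^2$, then for every $\alpha>0$, $\tau>0$ and $\bm\mu$,
\begin{equation}\label{eq:lower}
F_\text{ZPL}\ge\frac32\,\frac{P(\theta_m)-\eta}{\alpha L+C\tau+C/(\tau k^2L^2)} .
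\end{equation}
Here and below, $C$ denotes constants independent of $k$, $\alpha$, $\tau$ and $\bm\mu$.

The film is treated as a graded effective medium. Subwavelength mixtures of a dielectric with air realize every symmetric tensor sufficiently close to $n_b^2$, whenever $n_b$ lies strictly between 1 and the index of the dielectric \cite{milton}. GaP, with index 3.3, therefore allows $n_b=n_\text{d}$, and only the second condition in Eq.\ \ref{eq:angles} remains. Taking equality there gives
\begin{equation}\label{eq:gap}
P(\pi/2)-P(\theta_m)\le\cos^2\theta_m\le\frac{(n_\text{d}^2-1)d^2}{(2L-d)^2}.
\end{equation}
The last two terms in the denominator of Eq.\ \ref{eq:lower} are negligible when $\tau\ll\alpha L$ and $\tau\alpha L(kL)^2\gg1$. In this limit, Eqs.\ \ref{eq:upper} and \ref{eq:lower} agree to within $3\%$ for $d=L/10$, and their ratio tends to one as $d/L$ is reduced.

We first prove Eq.\ \ref{eq:upper}, using an energy conservation argument of the type applied to other geometries in Refs.\ \cite{miller,shim,chao}. A source-free field in $z<0$, with no wave incident from below, is a superposition of modes $\mathbf E_{\sigma\bm\beta}(z)e^{i\bm\beta\cdot\bm\rho}$. Within the plate,
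\begin{equation}\label{eq:modes}
\mathbf E_{\sigma\bm\beta}=\mathbf e^-_\sigma e^{-iq(z+d)}+r_\sigma\mathbf e^+_\sigma e^{iq(z+2L-d)} .
\end{equation}
Here $\sigma$ is TE or TM, $q=(k^2+ik\alpha-\beta^2)^{1/2}$, $\mathbf e^\mp_\sigma$ are the polarization vectors of the downward and upward waves, and $r_\sigma$ is the Fresnel coefficient of the back face.

Let $\mathcal D[\mathbf E]$ be the absorption $k\alpha\int_\text{plate}|\mathbf E|^2$ plus the flux radiated into $z<-L$. Passivity implies $\mathcal D[\mathbf E]\le\Gamma$. Let $\mathbf E_1$ and $\Gamma_1$ be the field and rate when $z>0$ is filled with diamond. This case involves a single bounded Fresnel reflection, so $\Gamma_1=O(k)$. The difference $\mathbf E-\mathbf E_1$ is source-free in $z<0$, and the modes are orthogonal with respect to $\mathcal D$. The Cauchy--Schwarz inequality then gives $|\int\mathbf j\cdot(\mathbf E-\mathbf E_1)|^2\le K\mathcal D[\mathbf E-\mathbf E_1]$, where
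\begin{equation}\label{eq:K}
K=[1+O(\alpha/k)]\int\frac{d^2\beta}{(2\pi)^2}\sum_\sigma\frac{|\bm\mu\cdot\mathbf E_{\sigma\bm\beta}(-d)|^2}{\mathcal D_{\sigma\bm\beta}}
\end{equation}
and $\mathcal D_{\sigma\bm\beta}$ is the dissipation of a mode per unit area. Since $\sqrt{\mathcal D}$ obeys the triangle inequality, $\Gamma-\Gamma_1\le\sqrt K(\sqrt\Gamma+\sqrt{\Gamma_1})$. Hence
\begin{equation}\label{eq:sqrt}
\sqrt\Gamma\le\sqrt{\Gamma_1}+\sqrt K ,
\end{equation}
whose right side does not depend on the structure in $z>0$.

To evaluate $K$, fix a small $x>0$ and divide the integral into three ranges. For $\beta<k_0$ the numerator is bounded, and transmission through the back face gives $\mathcal D_{\sigma\bm\beta}\ge(k_0^2-\beta^2)^{1/2}/C$. This range contributes $O(k)$.

For $k_0<\beta<k\sqrt{1-x^2}$, write $\beta=k\sin\theta$. Uniformly in this range, $|r_\sigma|\to1$ and $qL-kL\cos\theta\to0$, so that $\mathcal D_{\sigma\bm\beta}=2k\alpha L[1+o(1)]$. The numerator contains the two terms $|\bm\mu\cdot\mathbf e_\sigma^\pm|^2$, whose sum over $\sigma$ has azimuthal average $2p$. It also contains a cross term proportional to $e^{2ik(L-d)\cos\theta}$, whose integral is of lower order by the Riemann--Lebesgue lemma. This range contributes at most $kP(\pi/2)[1+o(1)]/(4\pi\alpha L)$.

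For the remaining grazing and evanescent modes, let $\ell=\min(d,L-d)$. Each Cartesian component $y(z)$ of Eq.\ \ref{eq:modes} has even part $y(-d)\cos q(z+d)$ about the NV, so
\begin{equation*}
\int_{-L}^0|y|^2dz\ge|y(-d)|^2\!\int_{-\ell}^{\ell}|\cos qz|^2dz\ge\frac{\ell e^{\ell\,\text{Im}\,q}}{C}|y(-d)|^2 .
\end{equation*}
Because $\text{Im}\,q\ge(\beta^2-k^2)^{1/2}$ for $\beta>k$, this range contributes at most $C(k^2x^2+\ell^{-2})/(k\alpha\ell)$. Taking $\alpha L\to0$ and $kL\to\infty$, and then $x\to0$, in Eq.\ \ref{eq:sqrt} proves Eq.\ \ref{eq:upper}.

The proof of Eq.\ \ref{eq:lower} uses a variational bound related to the principles for lossy media in Ref.\ \cite{cherkaev}. Write $k_0^2\epsilon=k_0^2\epsilon'+iW$ throughout space, so that $W=k\alpha$ in the plate and $W=k^2\tau$ in the film. Let $\mathbf u$ be a real, rapidly decaying trial field whose residual $\mathbf J=\nabla\times\nabla\times\mathbf u-k_0^2\epsilon'\mathbf u$ is confined to the film. Integration by parts gives $\int\mathbf j\cdot\mathbf u=\int\mathbf E\cdot(\mathbf J-iW\mathbf u)$. Since $\Gamma\ge\int W|\mathbf E|^2$, and $\mathbf u$ and $\mathbf J$ are real, the Cauchy--Schwarz inequality yields
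\begin{equation}\label{eq:var}
\Gamma\ge\frac{[\bm\mu\cdot\mathbf u(\mathbf r_\text{NV})]^2}{\int_\text{plate, film}(W|\mathbf u|^2+|\mathbf J|^2/W)\,d^3r}.
\end{equation}
We will choose $\mathbf u$ first and then find the film which supports it, following the inverse method of von Neumann and Wigner \cite{vnw}.

Set $L=1$. Choose a smooth function $0\le w(\theta)\le1$, supported inside $(\theta_c,\theta_m)$, such that $P_w=\int wp\,ds\ge P(\theta_m)-\eta/2$. With $\bm\beta=k\mathbf b$, $b=\sin\theta$, and $\alpha=0$ in Eq.\ \ref{eq:modes}, define
\begin{equation}\label{eq:u0}
\mathbf u_0=\text{Re}\int d^2b\;w\sum_\sigma(\bm\mu\cdot\mathbf e^-_\sigma)\,\mathbf E_{\sigma\bm\beta}(z)e^{i\bm\beta\cdot\bm\rho}.
\end{equation}
This field solves the lossless Maxwell equations in the plate and continues evanescently into the air below. We take $\mathbf u=\mathbf u_0$ for $z<0$. Plancherel's theorem and $d^2b\to\pi\,ds$ give
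\begin{equation}\label{eq:norms}
\begin{split}
\bm\mu\cdot\mathbf u_0(\mathbf r_\text{NV})&=\pi P_w+O(1/k),\\
\int_\text{plate}|\mathbf u_0|^2&=\frac{4\pi^3}{k^2}\Big[\int w^2p\,ds+O(1/k)\Big].
\end{split}
\end{equation}
Every omitted term oscillates as $e^{\pm2ikz\cos\theta}$ or $e^{\pm2ik(L-d)\cos\theta}$. One integration by parts, in $z$ or in $\cos\theta$, shows that it is of relative order $1/k$.

Next, continue $\mathbf u_0$ into a uniform medium of index $n_b$ filling $z>0$. Let $t=kz$ and $m=n_b^2/n_\text{d}^2$. The upward wave in Eq.\ \ref{eq:modes} continues with the profile
\begin{equation}\label{eq:f}
Ae^{i\psi}=\cos(t\sqrt{m-b^2})+\frac{i\gamma_\sigma}{\sqrt{m-b^2}}\sin(t\sqrt{m-b^2}),
\end{equation}
and the downward wave with its complex conjugate. For TE waves this is the electric field and $\gamma_\sigma=\cos\theta$. For TM waves it is the magnetic field and $\gamma_\sigma=m\cos\theta$. By Eq.\ \ref{eq:angles}, $b^2<m$ on the support of $w$. Hence $A$ is bounded above and away from zero, and all $t$ derivatives of $A$ and $\psi$ are bounded.

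For $0<t<1$ we evaluate Eq.\ \ref{eq:u0} by stationary phase, uniformly in $\bm\rho$ \cite{hormander}. The two waves in Eq.\ \ref{eq:modes} have nondegenerate stationary points at $\rho=Z\tan\theta$, with $Z=d$ and $Z=2L-d$ respectively. By Eq.\ \ref{eq:angles}, these points fill two disjoint annuli. On each annulus the leading term is the sum of a TE standing wave, with azimuthal electric field $B_\text{TE}A\sin\Phi$, and a TM standing wave, whose curl is azimuthal and equal to $kB_\text{TM}A\cos\Phi$. For each polarization,
\begin{equation}\label{eq:phase}
\Phi=k\sqrt{\rho^2+Z^2}+\delta_\sigma(\rho)+\psi(t),
\end{equation}
and $\theta=\arctan(\rho/Z)$. The phase $\delta_\sigma$ is a fixed multiple of $\pi/2$, plus $\arg r_\sigma$ on the outer annulus. It does not depend on $\bm\mu$. The amplitudes $B_\sigma(\bm\rho)$ are real, smooth and supported in the annuli, and they and their derivatives are $O(1/k)$. The remainder is $O(k^{-2})$, gains at most a factor $k$ per derivative, and decays rapidly at large $\rho$.

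The film must bring these standing waves to zero. We first do this exactly for a fixed angle. Use scaled coordinates $(X,t)=(kx,kz)$, with $\Phi=bX+\psi(t)$, and measure permittivity in units of $n_\text{d}^2$. Let $\chi(t)$ be a smooth step equal to 1 for $t\le1/2$ and 0 for $t\ge1$, and define the envelope
\begin{equation}\label{eq:g}
g(t)=\exp\Big\{-\nu\int_0^t[1-\chi(t'-1)]\,dt'\Big\},
\end{equation}
where $\nu>0$ is small and independent of $k$. Then $g=1$ for $t\le1$, $g$ decays as $e^{-\nu t}$, and each derivative of $g$ is $O(\nu g)$. Simply multiplying a standing wave by $g$ would require an infinite permittivity at its nodes. This is avoided by adding a third harmonic.

For the TE wave, take
\begin{equation}\label{eq:TE}
\begin{split}
E_y&=AM\sin\Phi,\qquad M=g+c_1\sin\Phi\cos\Phi,\\
c_1&=-\psi'g'/(b^2+\psi'^2).
\end{split}
\end{equation}
Since $A\sin\Phi$ is annihilated by $\nabla^2+m$,
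\begin{equation*}
(\nabla^2+m)E_y=2\nabla(A\sin\Phi)\cdot\nabla M+A\sin\Phi\,\nabla^2M .
\end{equation*}
Where $\sin\Phi=0$, the right side equals $2A\cos\Phi\,[\psi'g'+c_1(b^2+\psi'^2)]$, which is zero. As it is a trigonometric polynomial in $\Phi$ with coefficients of order $\nu g$, it is $O(\nu g|\sin\Phi|)$. Also $M\ge g/2$ for small $\nu$. Thus $E_y$ is an exact solution for
\begin{equation}\label{eq:epsTE}
\epsilon_{yy}=m-\frac{(\nabla^2+m)E_y}{E_y}=m+O(\nu).
\end{equation}

For the TM wave, take
\begin{equation}\label{eq:TM}
h=Ag\cos\Phi+c_2\sin^3\Phi,\qquad c_2=3A\psi'g'/m .
\end{equation}
Let $(D_x,D_z)=(-\partial_th,\partial_Xh)$, and write the electric field as $(\mathbf D+\mathbf a)/m$. Its curl equals $h\hat{\mathbf y}$, and hence its double curl equals $\mathbf D$, provided that $\partial_ta_x-\partial_Xa_z=(\nabla^2+m)h$. This is solved by
\begin{equation}\label{eq:a}
a_x=c_2'\sin^3\Phi,\qquad a_z=-\frac1b\int_0^\Phi I\,d\Phi ,
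\end{equation}
where $I=(\nabla^2+m)h-\partial_ta_x$. The function $I$ contains only odd harmonics of $\Phi$, with coefficients of order $\nu g$. Because $\sin^3\Phi$ and its derivative vanish at $0$ and $\pi$,
\begin{equation*}
\int_0^\pi I\,d\Phi=-4A\psi'g'+\tfrac43mc_2=0 .
\end{equation*}
Therefore $a_z$ vanishes at every multiple of $\pi$, and $|\mathbf a|\le C\nu g|\sin\Phi|$. On the other hand,
\begin{equation*}
D_z=-b\sin\Phi\,(Ag-3c_2\sin\Phi\cos\Phi),
\end{equation*}
so $|D_z|\ge g|\sin\Phi|/C$ for small $\nu$, while $D_x=O(g)$. The symmetric tensor with components
\begin{equation}\label{eq:epsTM}
\xi_{xx}=0,\quad\xi_{xz}=\frac{a_x}{D_z},\quad\xi_{zz}=\frac{a_z-\xi_{xz}D_x}{D_z}
\end{equation}
is consequently $O(\nu)$ and satisfies $\xi\mathbf D=\mathbf a$. The TM field is an exact solution when the $(x,z)$ block of the permittivity is $m(1+\xi)^{-1}$. The two polarizations involve different blocks, so one layer retroreflects both, with independently chosen phases.

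The film is now defined as follows. On each annulus, $\epsilon'/n_\text{d}^2$ is given by Eqs.\ \ref{eq:epsTE} and \ref{eq:epsTM}, with $\hat{\mathbf x}$ radial, $\hat{\mathbf y}$ azimuthal, $\theta=\arctan(\rho/Z)$, and $\Phi$ from Eq.\ \ref{eq:phase}. This is a grating of local period $\lambda_\text{ZPL}/(2n_\text{d}\sin\theta)$. Elsewhere $\epsilon'=n_b^2$. We fix $\nu$ small enough that $|\epsilon'-n_b^2|\le\eta$, and end the film at $t=t_0+1$, where $t_0=\nu^{-1}\ln k$. Nothing in this prescription depends on $\bm\mu$.

Let $\mathbf v$ be the sum of the two local solutions, evaluated in the same way and multiplied by $B_\sigma(\bm\rho)$. For $t<1$ it coincides with the stationary phase term of $\mathbf u_0$. We complete the trial field in $z>0$ by
\begin{equation}\label{eq:u}
\mathbf u=\chi(t-t_0)\,\mathbf v+\chi(t)(\mathbf u_0-\mathbf v).
\end{equation}
It equals $\mathbf u_0$ near $z=0$, so the interface conditions hold, and it vanishes above the film.

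Three terms contribute to $\mathbf J$. The first is the residual of $\mathbf v$. Since $\partial_\rho\sqrt{\rho^2+Z^2}=b$, the terms of order $k^2B_\sigma$ are precisely the local equations solved above, and cancel. Each remaining term has a derivative acting on $B_\sigma$, $\theta$, $\delta_\sigma$ or a cylindrical coordinate factor. A derivative with respect to $\theta$ produces at most one power of $t$, so these terms are $O[(1+t)^2g]$. The second contribution, from $\chi(t)(\mathbf u_0-\mathbf v)$, is $O(1)$ in a layer of thickness $1/k$ and decays rapidly with $\rho$. The third comes from the upper cutoff, where $g=O(1/k)$, and is also $O(1)$ in a layer of thickness $1/k$. Hence $\int|\mathbf J|^2=O(1/k)$. Similarly $\int_\text{film}|\mathbf u|^2=O(k^{-3})$.

Substituting these bounds and Eq.\ \ref{eq:norms} into Eq.\ \ref{eq:var}, and restoring $L$, gives
\begin{equation}
F_\text{ZPL}\ge\frac32\,\frac{P_w^2\,[1-O(1/kL)]}{\alpha L\int w^2p\,ds+C\tau+C/(\tau k^2L^2)}.
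\end{equation}
Since $\int w^2p\,ds\le P_w$, this proves Eq.\ \ref{eq:lower}. The argument is unchanged if the film loss is any symmetric tensor lying between two fixed positive multiples of $\tau$.

For an in-plane dipole at $d=L/10$, the leading term of Eq.\ \ref{eq:lower} is $0.87/\alpha L$ with a GaP--air film, compared with the limit of $0.88/\alpha L$. It is $0.54/\alpha L$ for $n_b=1.9$, which is available from silicon nitride, and $0.22/\alpha L$ for $n_b=1.4$, which is available from silica. Anisotropy can be avoided by keeping only the TE part of Eq.\ \ref{eq:u0} and using Eq.\ \ref{eq:epsTE} as a scalar permittivity. This replaces $p$ by $(1-\mu_z^2)/2$ and retains about $70\%$ of the limit for an in-plane dipole.

As an illustration, take $L=0.5$~mm and $d=50~\mu$m, and assume $\alpha=0.1~\text{cm}^{-1}$. Then $kL\approx1.2\times10^4$. Restricting the aperture to $\theta_m=60^\circ$ keeps the gratings within a radius of 1.7~mm and gives $P=0.445$ for an in-plane dipole. The leading term is $F_\text{ZPL}\approx130$, and it rises to about 670 for $L=100~\mu$m and $d=10~\mu$m. The corresponding branching ratio can be estimated by treating the resonance as a single mode with decay rate $\kappa=\alpha c/n_\text{d}$, for which \cite{cui}
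\begin{equation}
\zeta_c=\frac{F_\text{ZPL}\zeta_\text{ZPL}}{F_\text{ZPL}\zeta_\text{ZPL}+1-\zeta_\text{ZPL}}\;\frac{\kappa}{\kappa+\gamma}.
\end{equation}
Here $\gamma=(1-\zeta_\text{ZPL})/(11.6~\text{ns})$ is the sideband decay rate. This gives $\zeta_c\approx75\%$ and $89\%$ for the two plates. The values measured for shallow NVs in hybrid cavities are $16\%$ \cite{barclay} and $46\%$ \cite{gould}. Nanocavities are predicted to do considerably better than this, and the simulated parameters of Ref.\ \cite{yama} correspond to enhancements of order $10^3$. Those predictions, however, apply only within tens of nanometers of the surface.

The numerical values above are leading-order predictions, and no experiment or simulation is reported. The constant $C$ in Eq.\ \ref{eq:lower} has not been evaluated, so the proof does not certify them at a particular $kL$. The model also assumes flat faces and a homogeneous crystal. As in any concentric cavity \cite{daul}, all rays must be resonant to within their linewidth. We estimate that the plate thickness must be mapped, and compensated in $\delta_\sigma$, to about $\alpha L/k\sim0.2$~nm, and that the NV must lie within about $1/k\sim40$~nm of the focus. Finally, $F_\text{ZPL}$ is the enhancement which a lifetime measurement would record. Extracting the photons requires an output coupler, whose loss adds to $\alpha L$.

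In future work, it would be useful to replace the graded film with a single etched layer. Efficiencies above $99\%$ have been reported for total internal reflection gratings \cite{marciante}, although Eq.\ \ref{eq:lower} has not been proved for them. Because the gratings do not depend on the dipole orientation, one design serves both optical dipoles of an NV along any crystal axis. It could also be patterned around a center which has already been selected for its optical coherence. This would provide a route to cavity enhanced ZPL emission from NVs which remain in the environment of bulk diamond.

\end{document}
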